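\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pf}{\mathcal{P}_{\mathrm{fin}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ecoll}{\varepsilon_{\mathrm{coll}}}
\newcommand{\escale}{\varepsilon_{\mathrm{scale}}}
\newcommand{\eid}{\varepsilon_{\mathrm{id}}}
\newcommand{\epct}{\varepsilon_{\mathrm{pct}}}

\title{Percentages with zeros? A characterization and a sharp trilemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{CR} show that if an outcome can equal zero, an unweighted average of individual treatment effects that responds to the intensive margin cannot be both scale-invariant and point-identified. We replace the unweighted average by collapsibility, the requirement that the effect in a population lie within the range of the effects in its subgroups. We show that the collapsible, scale-invariant, point-identified percentage effects are exactly the log ratios of power means, $\log(\|Y(1)\|_p/\|Y(0)\|_p)$ with $p\neq0$. No functional form, continuity or monotonicity is assumed. This characterization is the zero-error case of an inequality that holds for every parameter: its uniform distance from the power family is at most the sum of its worst-case violations of the defining properties. Each constant in the inequality is optimal. The characterization also survives, in ordinal form, when the percentage interpretation is replaced by strict monotonicity. One consequence is that an estimand with these properties must weight individuals by a nonzero power of their outcomes.
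\end{abstract}

\section{Introduction}

Empirical researchers like to report treatment effects as percentages, and many of the outcomes they study, such as earnings or hours, are sometimes zero. \citet{CR} show that these two facts are hard to reconcile. When treatment changes the probability of a zero, the average treatment effect (ATE) for $\log(1+Y)$ or $\operatorname{arcsinh}(Y)$ can be given any magnitude by changing units. More generally, they prove a trilemma: no parameter $\theta_g=E[g(Y(1),Y(0))]$ with $g$ increasing in its first argument is both scale-invariant and point-identified, unless $g$ is constant on positive outcomes.\footnote{Their Proposition 2 requires only that $g$ be non-constant. This has to be read as non-constant on $(0,\infty)^2$, because $g=\one[y_1>0]-\one[y_0>0]$ has all the listed properties. Proposition numbers refer to the November 2023 version of their paper.}

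The trilemma concerns unweighted averages only. It does not restrict weighted averages, nonlinear means, quantile contrasts, or parameters defined by estimating equations. Some of these, such as $E[Y(1)]/E[Y(0)]$, are scale-invariant and identified. But the ratio of means can be driven by a few individuals with very large outcomes, which is often what taking logs was meant to prevent. It is natural to ask whether some more flexible kind of average does better.

This paper answers the question by finding all the possibilities. The only feature of an average that we keep is \emph{collapsibility}: if the effect lies in some closed interval in every subgroup, then it lies in that interval in the population. A parameter that lacks this property is subject to Simpson's paradox even in a randomized experiment.

Our first result is that a percentage effect is collapsible, scale-invariant and point-identified if and only if it equals
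\[
\Delta_p=\frac1p\log\frac{E[Y(1)^p]}{E[Y(0)^p]}
\]
for a fixed exponent $p$. The admissible exponents are $0<p\le1$ if the parameter is to be defined whenever means are finite, and $0<p\le\infty$ if it is to be defined for bounded outcomes. The ATE in logs corresponds to $p=0$. If we consider only outcomes with finitely many values, this is the one exponent that zeros rule out.

Our second result makes the trilemma quantitative. For an arbitrary parameter, measure the worst-case violation of each property in log points. We show that the parameter is uniformly within the sum of these violations of some $\Delta_p$, and that no constant in this bound can be improved. So a parameter either stays a bounded distance from one power-mean contrast, or violates one of the properties by arbitrarily large amounts.

Our third result drops the percentage interpretation, and is the direct generalization of the trilemma. Suppose a collapsible, scale-invariant, identified parameter rises whenever treated outcomes are scaled up. Then, for some $p\ne0$, it orders any two finitely supported populations in the same way as $\Delta_p$, except possibly when $\Delta_p$ is tied.

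\paragraph{Related work.}
The closest results are Propositions 2 and 3 of \citet{CR}, which assume the form $\theta_g$. \citet{Gao} proves a complementary trilemma about extending a given functional across a singularity. \citet{MN} study the dependence of transformed regressions on units. \citet{TT} show that logs and powers are the only transformations that give unit-free conclusions in regressions. \citet{Ryu} uses the corresponding property of the Box--Cox family to study proportional effects, including ratios of power means, in difference-in-differences designs. These characterizations begin with the mean of a transformed outcome, as do the classical theorem on homogeneous means \citep[Chapter III]{HLP} and its use by \citet{Atkinson}. The family $\Delta_p$ is thus familiar. Our contribution is to derive it with no assumption on the form of the parameter, and to prove a sharp stability bound.

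Collapsibility of causal measures is studied by \citet{HSS} and \citet{Colnet}, who focus on functions of the two mean outcomes. The weak version used here is also known as being logic-respecting, and is a form of the betweenness axiom of \citet{Dekel}. \citet{MPST} characterize monotone statistics of a single distribution that are additive over independent sums, including those that satisfy betweenness. We do not assume additivity, or that the parameter is a difference of two statistics. Our Lemma~\ref{lem:dominance} is a many-population version, for finite supports, of their theorem that independent noise can produce stochastic dominance; see also \citet{Fritz}. The telescoping sum in Lemma~\ref{lem:amplify} is borrowed from work on catalysis in quantum information \citep{Duan}.

\subsection{Setup and notation}

A \emph{population} is a distribution $P$ of potential outcomes $(Y(1),Y(0))$ on $[0,\infty)^2$ under which neither outcome is almost surely zero. Its \emph{zero probabilities} are $z_d=P(Y(d)=0)$ for $d=0,1$, and it is \emph{positive} if both vanish. It has \emph{constant effect} $t$ if $Y(1)=e^tY(0)$ almost surely. We write $P^a$ for the law of $(aY(1),aY(0))$, where $a>0$, and $P\sim Q$ if $P$ and $Q$ have the same marginals.

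For real $p\neq0$, let $M_p(Y)=E[Y^p\one[Y>0]]^{1/p}$, where zeros contribute nothing to the expectation. Let $M_\infty(Y)$ be the essential supremum of $Y$, let $M_{-\infty}(Y)$ be its smallest positive value, and let $M_0(Y)=\exp E[\log Y\mid Y>0]$. We use $p\le0$ only for finitely supported $Y$. Define
\[
\Delta_p(P)=\log M_p(Y(1))-\log M_p(Y(0)).
\]
On positive populations, $\Delta_0$ is the ATE in logs.

A \emph{parameter} is any function $\theta:\cP\to\R$. We allow two kinds of domain $\cP$, each with a set $\Pi$ of exponents:
\begin{itemize}
\item $\Pf$, the finitely supported populations, with $\Pi=[-\infty,\infty]\setminus\{0\}$;
\item $\cP_r$ for $0<r\le\infty$, the populations with $M_r(Y(d))<\infty$ for $d=0,1$, with $\Pi=(0,r]$.
\end{itemize}
A \emph{division into subgroups} of $P\in\cP$ is a mixture representation $P=\int P_x\,d\lambda(x)$ with every $P_x\in\cP$. One may think of $P_x$ as the distribution given a covariate value $x$. When $\cP=\Pf$, only finite mixtures are considered.

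\section{Collapsible percentage effects}\label{sec:char}

\begin{defn}\label{def:props}
A parameter $\theta$ is
\begin{enumerate}[label=(\alph*)]
\item \emph{collapsible} if $\inf_x\theta(P_x)\le\theta(P)\le\sup_x\theta(P_x)$ for every division into subgroups;
\item \emph{scale-invariant} if $\theta(P^a)=\theta(P)$ for all $P$ and $a>0$;
\item \emph{point-identified} if $\theta(P)=\theta(Q)$ whenever $P\sim Q$;
\item a \emph{percentage effect} (in log points) if $\theta(P)=t$ whenever $P$ has constant effect $t$.
\end{enumerate}
\end{defn}

Every $\theta_g$ is collapsible. So is any parameter that is always a weighted average of its subgroup values, however the nonnegative weights are determined. Properties (b) and (c) are the invariance and identification requirements of \citet{CR}, stated for a general parameter, with (b) applying also to populations that have zeros. Property (d) says that a treatment which raises every outcome by ten percent is reported as a ten percent effect.

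\begin{prop}[Characterization]\label{prop:char}
A parameter $\theta:\cP\to\R$ satisfies (a)--(d) if and only if $\theta=\Delta_p$ for some $p\in\Pi$. The exponent $p$ is unique.
\end{prop}

\subsection{Intuition for Proposition~\ref{prop:char}}

Start with a collection of populations in which $\theta$ is below some threshold $c$. We may rescale each one, pool them, and then rematch treated and control outcomes. By (a)--(c), $\theta$ remains below $c$. These operations therefore cannot produce a population in which every individual's log effect exceeds $c$.

For positive outcomes, each exponent $q$ supplies an obstruction to doing so: if $\Delta_q\le c$ in all the original populations, then $\Delta_q\le c$ afterwards. The main step of the proof shows that there are no other obstructions. Hence a single $q$ satisfies $\Delta_q\le c$ on all of the set where $\theta<c$. Level sets of different power contrasts cross each other, so the same exponent must serve for every $c$.

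To see what zeros add, consider two equally large villages. In the first, workers earn $1$, and treatment raises the employment rate from one half to one. In the second, workers earn $a$, and treatment lowers the employment rate from one to one half. Then $\Delta_0=0$ in each village, while $\Delta_0=-\frac13\log a$ when they are pooled. The proof uses the same mechanism to rule out every extension of the ATE in logs to populations with zeros.

\subsection{Additional remarks and extensions}

\begin{rmk}[Negative exponents]
For $p<0$, replacing a zero value of $Y(1)$ by $y>0$ sends $\Delta_p$ to $-\infty$ as $y\to0$. So on $\Pf$, the solutions that are weakly increasing in $Y(1)$ are exactly those with $p>0$. On $\cP_r$, monotonicity follows from (a)--(d).
\end{rmk}

\begin{rmk}[No moment restrictions]
No real-valued parameter satisfies (a)--(d) on the class of all populations. By uniqueness, its restrictions to the domains $\cP_r$ would share one exponent, which would have to lie in $(0,r]$ for every $r>0$.
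\end{rmk}

\section{Sensitivity of all other parameters}\label{sec:quant}

A researcher might accept small violations of (a)--(d) in return for a very different estimand. We now show that no such trade is available. For any $\theta:\cP\to\R$, define the following numbers in $[0,\infty]$:
\begin{align*}
\ecoll&=\sup_{P=\int P_x d\lambda}\ \max\Bigl\{\theta(P)-\sup_x\theta(P_x),\ \inf_x\theta(P_x)-\theta(P),\ 0\Bigr\},\\
\escale&=\sup_{P,\,a}|\theta(P^a)-\theta(P)|,\\
\eid&=\sup_{P\sim Q}|\theta(P)-\theta(Q)|,\\
\epct&=\sup\{|\theta(P)-t|:\ t\in\R,\ P\text{ has constant effect }t\}.
\end{align*}
These are the largest Simpson's paradox, the largest effect of a change of units, the largest diameter of an identified set, and the largest error under constant effects.

\begin{prop}[A quantitative trilemma]\label{prop:quant}
For every $\theta:\cP\to\R$ there is $p\in\Pi$ such that
\begin{equation}\label{eq:main}
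\sup_{P\in\cP}|\theta(P)-\Delta_p(P)|\ \le\ \ecoll+\escale+\eid+\epct .
\end{equation}
If the right side is finite, $p$ is unique. Each of the four coefficients is optimal: for each term, there is a parameter for which that term is positive and finite, the other three vanish, and \eqref{eq:main} is an equality.
\end{prop}

Conversely, if $\theta$ is uniformly within $\delta$ of $\Delta_p$ with $p\in\Pi$, the triangle inequality gives $\epct\le\delta$ and $\ecoll,\escale,\eid\le2\delta$. The total violation thus lies between one and seven times the distance from the power family.

Distinct power contrasts are an infinite distance apart, already on positive populations (Lemma~\ref{lem:sep}). Since $0\notin\Pi$, we obtain the following.

\begin{cor}\label{cor:logs}
Suppose that $\epct<\infty$, and that $\theta$ is within a bounded distance of the ATE in logs on positive, finitely supported populations. Then at least one of $\ecoll$, $\escale$ and $\eid$ is infinite.
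\end{cor}

\subsection{Parameters without a percentage interpretation}

Property (d) fixes the scale on which effects are reported, and it does not appear in the trilemma of \citet{CR}. We now remove it. Let $h(t)=\theta(\delta_{(e^t,1)})$ be the value assigned to a single individual with log effect $t$. Say that $\theta$ is \emph{strictly increasing along the intensive margin} if, in every population, multiplying $Y(1)$ by a constant greater than one strictly raises $\theta$.

\begin{prop}[Ordinal characterization]\label{prop:ord}
Let $\theta:\Pf\to\R$.
\begin{enumerate}[label=(\roman*)]
\item Suppose (a)--(c) hold on positive populations, and $h$ is Lebesgue measurable and non-constant. Then $h$ is monotone. Replacing $\theta$ by $-\theta$ if needed, take $h$ to be increasing. There is then a unique $p\in[-\infty,\infty]$ such that every positive $P$ satisfies
\begin{equation}\label{eq:ord}
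h(\Delta_p(P)-)\le\theta(P)\le h(\Delta_p(P)+),
\end{equation}
where $h(t-)$ and $h(t+)$ denote one-sided limits.
\item Suppose (a)--(c) hold on $\Pf$, and $\theta$ is strictly increasing along the intensive margin. Then $p\ne0$, and \eqref{eq:ord} holds for every $P\in\Pf$.
\end{enumerate}
\end{prop}

In case (ii), $\Delta_p(P)<\Delta_p(Q)$ implies $\theta(P)<\theta(Q)$. If $h$ is continuous, then $\theta=h\circ\Delta_p$. Conversely, every strictly increasing function of $\Delta_p$ with $p\ne0$ satisfies the hypotheses of (ii).

\begin{rmk}[Unweighted averages]
A scale-invariant $\theta_g$ does not change when just one subgroup is rescaled. If $p\neq0$, such a rescaling can move $\Delta_p$ arbitrarily close to its value in either of two subgroups. So for $\theta_g$, part (i) forces $p=0$, which part (ii) forbids. This is the trilemma for strictly increasing $g$. For weakly increasing $g$, identity \eqref{eq:mid} in the proof gives Jensen's equation for $h$, so $h$ is affine. This recovers Proposition 3 of \citet{CR}, from which they derive their trilemma.
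\end{rmk}

\begin{rmk}[The role of strict monotonicity]
Part (ii) is false if this hypothesis is simply deleted. The parameter that equals the ATE in logs on positive populations, and equals $0$ on all others, satisfies (a)--(c). We do not classify such parameters, which stop responding to the intensive margin in some populations.
\end{rmk}

\section{Implications for empirical work}

\paragraph{Choosing the exponent.}
A researcher who wants (a)--(d) has one number to choose. For $0<p<\infty$, moving a person from $0$ to $y$ contributes as much as moving a person from $y$ to $2^{1/p}y$. The exponent is therefore a unit-free exchange rate between the two margins. The choice matters: as $p\downarrow0$, $p\Delta_p$ tends to $\log\{(1-z_1)/(1-z_0)\}$, so $\Delta_p$ diverges when $z_1\ne z_0$. Under random assignment, $p\Delta_p$ is the population slope in a Poisson regression of $Y^p$ on a constant and the treatment. For $p=1$, $e^{\Delta_1}-1$ is the normalized ATE discussed by \citet{CR}.

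\paragraph{Weight on large outcomes.}
\citet{CR} caution that the normalized ATE can be dominated by the upper tail. Proposition~\ref{prop:quant} shows that this cannot be avoided within (a)--(d), even approximately. Suppose $\theta$ is defined on $\cP_r$ and the right side of \eqref{eq:main} equals $\kappa<\infty$. For any $P,Q\in\cP_r$ and $\eta\in(0,1)$, we have $\Delta_p((1-\eta)P+\eta Q^a)\to\Delta_p(Q)$ as $a\to\infty$, because $p>0$. Hence
\[
\limsup_{a\to\infty}\bigl|\theta\bigl((1-\eta)P+\eta Q^a\bigr)-\theta(Q)\bigr|\le2\kappa .
\]
A subgroup of any size determines the answer, up to $2\kappa$, once its outcomes are large enough.

\paragraph{Two-part and quantile contrasts.}
The two-part contrast $\Delta_0$ satisfies (b)--(d) on $\Pf$, so Corollary~\ref{cor:logs} gives $\ecoll=\infty$. The log ratio of the (lower) medians of the positive outcomes also satisfies (b)--(d). It stays at zero when one percent of the treated outcomes in $\delta_{(1,1)}$ are sent toward $\infty$ or toward $0$. One of these changes makes $\Delta_p$ diverge, for every $p\ne0$. This contrast therefore also admits arbitrarily large Simpson's paradoxes.

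\section{Conclusion}

When outcomes can be zero, allowing weighted or nonlinear averages opens exactly one family of scale-invariant, identified percentage effects: the power-mean contrasts with nonzero exponent. The violations of these properties by any other parameter add up to at least its distance from that family. These are worst-case statements over unrestricted potential outcomes. Assumptions on the joint distribution can make other parameters useful in particular applications.

\appendix
\numberwithin{equation}{section}
\section{Proofs of results in the main text}

We use two standard facts about power means. For positive, finitely supported $Y$, the map $q\mapsto M_q(Y)$ is continuous on $[-\infty,\infty]$, and it is strictly increasing unless $Y$ is constant. For independent positive $Y$ and $Y'$, we have $M_q(YY')=M_q(Y)M_q(Y')$.

Say that $R\in\cP$ is \emph{assembled from} $\cA\subset\cP$ if $R\sim\int P_x^{a_x}d\lambda(x)$ for some $P_x\in\cA$ and $a_x>0$. The mixture must be finite when $\cP=\Pf$. Rescaling, pooling and rematching once each gives
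\begin{equation}\label{eq:assemble}
\inf_{\cA}\theta-\varepsilon\le\theta(R)\le\sup_{\cA}\theta+\varepsilon,
\qquad \varepsilon:=\ecoll+\escale+\eid .
\end{equation}

Let $P^*$ be $P$ with its coordinates exchanged. The parameter $P\mapsto-\theta(P^*)$ has the same four violations as $\theta$, and $-\Delta_p(P^*)=\Delta_p(P)$. Arguments ``by symmetry'' refer to this transformation.

\subsection{Preliminary lemmas}

\begin{lem}\label{lem:sep}
For distinct $q,q'\in[-\infty,\infty]$ and any $c,c'\in\R$, there is a positive $P\in\Pf$ with $\Delta_q(P)>c$ and $\Delta_{q'}(P)<c'$.
\end{lem}

\begin{proof}
Let $W$ be the product of $N$ independent variables, each uniform on $\{1,2\}$. Take $(Y(1),Y(0))=(bW,1)$ if $q>q'$, and $(b,W)$ if $q<q'$. Then $\Delta_q-\Delta_{q'}$ is a positive constant times $N$, so it exceeds $c-c'$ for large $N$. The factor $b>0$ shifts both contrasts by $\log b$, and can be chosen to give both inequalities.
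\end{proof}

The next lemma uses P\'olya's theorem for binary forms \citep[Section 2.24]{HLP}, which can be stated as follows. \emph{If a real polynomial $F$ is strictly positive on $[0,\infty)$, then $(1+x)^mF(x)$ has nonnegative coefficients for all large $m$.}

\begin{lem}\label{lem:dominance}
Let $\cA$ be a set of positive populations in $\Pf$, and let $c\in\R$. Suppose that for every $q\in[-\infty,\infty]$, some $P\in\cA$ has $\Delta_q(P)>c$. Then a positive $R\in\Pf$ with $Y(1)>e^cY(0)$ almost surely can be assembled from $\cA$ by a finite mixture. The same holds with both inequalities reversed.
\end{lem}

\begin{proof}
We first move the problem to a lattice. By compactness and continuity in $q$, there are finitely many $P_i\in\cA$ and an $\eta>0$ such that $\max_i\Delta_q(P_i)>c+3\eta$ for all $q$. Define integer-valued variables
\[
I=\Bigl\lfloor\frac{\log Y(1)-c}{\eta}\Bigr\rfloor-1,\qquad J=\Bigl\lceil\frac{\log Y(0)}{\eta}\Bigr\rceil .
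\]
They satisfy
\begin{equation}\label{eq:round}
\log Y(1)-c-2\eta\le\eta I\le\log Y(1)-c-\eta,\qquad \log Y(0)\le\eta J\le\log Y(0)+\eta .
\end{equation}
So for every $q$, we have $M_q(e^{\eta I})>M_q(e^{\eta J})$ under some $P_i$. Consider the Laurent polynomials
\[
f_i(x)=\sum_{k\in\mathbb Z}\bigl[P_i(I>k)-P_i(J>k)\bigr]x^k=\frac{E_{P_i}[x^I]-E_{P_i}[x^J]}{x-1},
\]
for which $f_i(1)=E_{P_i}[I-J]$. Taking $x=e^{\eta q}$ shows that at every $x>0$ some $f_i(x)$ is positive. The case $q=\infty$ shows that some $f_i$ has a positive highest coefficient. The case $q=-\infty$ shows that some $f_i$ has a positive lowest coefficient. Discard any $f_i$ that is identically zero.

We next combine the $f_i$ into one positive polynomial. Multiply each $f_i$ by an integer power of $x$ and a nonnegative power of $1+x$, to obtain polynomials $g_i$ of a common degree $n$ with nonzero constant terms. This preserves the highest and lowest coefficients, and the sign on $(0,\infty)$. The polynomials
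\[
G_i(s)=(1-s)^n g_i\bigl(s/(1-s)\bigr)
\]
therefore satisfy $\max_iG_i(s)>0$ for all $s\in[0,1]$, including both endpoints. With $\phi_i=\max\{G_i,0\}$, the continuous function $\sum_i\phi_iG_i$ is strictly positive on $[0,1]$. Let
\[
b_i(x)=\sum_{k=0}^N\phi_i(k/N)\binom Nk x^k .
\]
Then $(1-s)^Nb_i(s/(1-s))$ is the $N$th Bernstein polynomial of $\phi_i$, and converges uniformly to $\phi_i$. For large $N$, it follows that $F=\sum_ib_ig_i$ is strictly positive on $[0,\infty)$. Apply P\'olya's theorem to $F$. We obtain Laurent polynomials $w_i(x)=\sum_kw_{ik}x^k$, with all $w_{ik}\ge0$ and not all zero, such that $\sum_iw_if_i$ has nonnegative coefficients.

Finally, mix the populations $P_i^{\exp(\eta k)}$ with weights proportional to $w_{ik}$. Rescaling by $e^{\eta k}$ adds $k$ to both $I$ and $J$, and so multiplies $f_i$ by $x^k$. Under the mixture, $I$ therefore first-order stochastically dominates $J$. By \eqref{eq:round}, $\log Y(1)-c-\eta$ dominates $\log Y(0)$. Let $R$ be the quantile coupling of the two marginals. The reversed statement follows by exchanging coordinates.
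\end{proof}

\begin{lem}\label{lem:amplify}
Let $p\in[-\infty,\infty]$ if $\cP=\Pf$, and $p\in(0,r]$ if $\cP=\cP_r$. Suppose $P\in\cP$ has $z_1=z_0$ and $\Delta_p(P)<c$. For every $K$ there is a positive $A\in\cP$ with $\Delta_p(A)>K$ such that a population with constant effect $c$ can be assembled from $\{P,A\}$.
\end{lem}

\begin{proof}
Let $\pi=1-z_1$. Let $\mu$ and $\nu$ be the laws of $Y(1)$ and $e^cY(0)$, each conditional on being positive. Since $z_1=z_0$, we have $\log M_p(\nu)-\log M_p(\mu)=c-\Delta_p(P)>0$. Write products of measures for multiplicative convolutions.

Let $A$ be the population in which $Y(1)$ and $e^cY(0)$ are independent with laws $\nu^N$ and $\mu^N$. Then $A\in\cP$, and
\[
\Delta_p(A)=c+N\bigl(c-\Delta_p(P)\bigr)>K
\]
for large $N$. Let $Z=\sum_{k=0}^{N-1}\mu^k\nu^{N-1-k}$, a measure of mass $N$ on $(0,\infty)$. Under the mixture
\[
\frac1{N+\pi}\Bigl(\int P^a\,dZ(a)+\pi A\Bigr),
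\]
both $Y(1)$ and $e^cY(0)$ have the law
\[
\frac1{N+\pi}\Bigl(N(1-\pi)\delta_0+\pi\sum_{k=0}^N\mu^k\nu^{N-k}\Bigr).
\]
These are the marginals of a population in $\cP$ with constant effect $c$. If $P\in\Pf$, the mixture is finite.
\end{proof}

The last lemma is a variant of the standard decomposition of a mean-zero law into two-point laws.

\begin{lem}\label{lem:two}
Suppose $P(S)=1$, the negative part of $g$ is $P$-integrable, and $0<E_P[g]\le\infty$. Then $P$ is a mixture of distributions, each supported on at most two points of $S$, under each of which $g$ has positive mean.
\end{lem}

\begin{proof}
Truncating $g$ from above, we may assume $0<E_P[g]<\infty$. Let $S_+=S\cap\{g>0\}$ and $S_-=S\setminus S_+$. If $P(S_-)=0$, use point masses in $S_+$. Otherwise put $m=\int_{S_+}g\,dP$ and $\beta=E_P[g]/P(S_-)$. Since $\int_{S_-}(|g|+\beta)\,dP=m$,
\[
P=\frac1m\int_{S_+}\int_{S_-}\bigl[(|g(y')|+\beta)\delta_y+g(y)\delta_{y'}\bigr]\,dP(y')\,dP(y).
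\]
The integral of $g$ against the bracketed measure is $\beta g(y)>0$. Normalizing each bracket gives the mixture.
\end{proof}

\subsection{Proof of Propositions~\ref{prop:char} and~\ref{prop:quant}}

For $p\in\Pi$, the contrast $\Delta_p$ clearly satisfies (b)--(d). Under a mixture, $M_p$ equals $(\int M_{p,x}^p\,d\lambda)^{1/p}$, where $M_{p,x}$ is its value under $P_x$. For $p=\infty$ or $p=-\infty$, it is instead the essential supremum or infimum of the $M_{p,x}$. In each case it is an increasing function of the subgroup values that is homogeneous of degree one. An inequality between $M_p(Y(1))$ and $e^cM_p(Y(0))$ that holds weakly in every subgroup thus holds in the mixture, which gives (a).

The converse in Proposition~\ref{prop:char} is the case of \eqref{eq:main} in which the right side is zero. Both uniqueness claims follow from Lemma~\ref{lem:sep}. It remains to prove \eqref{eq:main} and its optimality. Write $\kappa=\varepsilon+\epct$ for the right side, which we may assume is finite.

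\paragraph{Step 1.} \emph{There is $p\in[-\infty,\infty]$ with $|\theta-\Delta_p|\le2\kappa$ on positive populations in $\Pf$.}

All populations in this step are positive and finitely supported. Fix $c$, and let $\cA=\{P:\theta(P)<c-2\kappa\}$. Suppose the hypothesis of Lemma~\ref{lem:dominance} held. The resulting $R$ is assembled from finitely many members of $\cA$, so \eqref{eq:assemble} gives $\theta(R)<c-2\kappa+\varepsilon$. It is also a mixture of point masses with log effects above $c$, so $\theta(R)\ge c-\epct-\ecoll$. Together these give $\kappa<\ecoll$, which is false. Hence there is an exponent $q(c)$, and by symmetry an exponent $q'(c)$, such that
\begin{equation}\label{eq:thresholds}
\theta(P)<c-2\kappa\ \Longrightarrow\ \Delta_{q(c)}(P)\le c,
\qquad
\theta(P)>c+2\kappa\ \Longrightarrow\ \Delta_{q'(c)}(P)\ge c .
\end{equation}
If $c>c'+4\kappa$, then every $P$ satisfies $\Delta_{q(c)}(P)\le c$ or $\Delta_{q'(c')}(P)\ge c'$. Lemma~\ref{lem:sep} then forces $q(c)=q'(c')$. As this holds for all such pairs, all the exponents $q(c)$ and $q'(c)$ equal a single $p$. The claim follows from \eqref{eq:thresholds} on letting $c\downarrow\theta(P)+2\kappa$ and $c\uparrow\theta(P)-2\kappa$.

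\paragraph{Step 2.} \emph{If $\cP=\cP_r$, then $p\in(0,r]$, and $|\theta-\Delta_p|\le3\kappa$ on all positive populations in $\cP_r$.}

By Step 1, if a positive $P\in\cP_r$ is a mixture of positive, finitely supported populations with $\Delta_p>c$, then
\begin{equation}\label{eq:pieces}
\theta(P)\ge c-3\kappa .
\end{equation}
Suppose $p\le0$. Take $Y(1)=1$ and $Y(0)\in(0,1]$ with $E[\log Y(0)]=-\infty$. For any $c$, Lemma~\ref{lem:two} with $g=-\log y_0-c$ and $S=\{1\}\times(0,1]$ gives subgroups with $\Delta_p\ge\Delta_0>c$. Then \eqref{eq:pieces} holds for every $c$, which is impossible. So $p>0$.

Now let $P\in\cP_r$ be positive, with $M_p(Y(0))<\infty$ and $e^cM_p(Y(0))<M_p(Y(1))\le\infty$. If $p<\infty$, apply Lemma~\ref{lem:two} with $g=y_1^p-e^{cp}y_0^p$ and $S=(0,\infty)^2$. If $p=\infty$, apply it with $g=\one[y_1>e^cM_\infty(Y(0))]$ and $S=(0,\infty)\times(0,M_\infty(Y(0))]$. In both cases the subgroups have $\Delta_p>c$, so \eqref{eq:pieces} holds.

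If $p>r$, we may take $Y(0)=1$ and a positive $Y(1)$ with $M_r(Y(1))<\infty=M_p(Y(1))$. Then \eqref{eq:pieces} again holds for every $c$. So $p\le r$. For any positive $P\in\cP_r$, letting $c\uparrow\Delta_p(P)$ now gives $\theta(P)\ge\Delta_p(P)-3\kappa$. The upper bound follows by symmetry.

\paragraph{Step 3.} \emph{We have $p\ne0$, and $|\theta-\Delta_p|\le\kappa$ on all of $\cP$.}

Let $P\in\cP$ and $c\in\R$. We claim that $\theta(P)\le c+\kappa$ in each of two cases:
\[
\text{(A)}\quad p\ne0\text{ and }\Delta_p(P)<c;
\qquad\qquad
\text{(B)}\quad p=0\text{ and }z_1\ne z_0 .
\]
Choose $t>\theta(P)+\kappa$, and let $Q$ be the law under $P$ of $(e^tY(0),e^{-t}Y(1))$. The mixture $\frac12P+\frac12Q$ has the marginals of a population with constant effect $t$. By \eqref{eq:assemble}, $t\le\max\{\theta(P),\theta(Q)\}+\kappa$. It follows that $\theta(Q)>\theta(P)$.

The population $P'=\frac12P+\frac12Q^a$ has equal zero probabilities for every $a$, and we can choose $a$ so that $\Delta_p(P')<c$. In case (A), this is because $\Delta_p(P')\to\Delta_p(P)$ as $a\to0$ if $p>0$, and as $a\to\infty$ if $p<0$. In case (B), $\Delta_0(P')$ is affine in $\log a$ with nonzero slope $(z_1-z_0)/(2-z_1-z_0)$.

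Apply Lemma~\ref{lem:amplify} to $P'$ with $K=\theta(P)+3\kappa$. By Steps 1 and 2, the resulting positive population $A$ has $\theta(A)>\theta(P)$. A mixture of rescalings of $P'$ is a mixture of rescalings of $P$ and $Q$. So a population $R$ with constant effect $c$ is assembled from $\{P,Q,A\}$, and on this set $\theta$ is smallest at $P$. By \eqref{eq:assemble},
\[
\theta(P)-\varepsilon\le\theta(R)\le c+\epct ,
\]
which proves the claim.

In case (B), $c$ is arbitrary, while $\theta(P)$ is finite. Hence $p\neq0$. In case (A), letting $c\downarrow\Delta_p(P)$ gives $\theta(P)\le\Delta_p(P)+\kappa$. Symmetry gives the lower bound, and \eqref{eq:main} follows.

\paragraph{Step 4.} \emph{The coefficients are optimal.}

Fix $L>1$, and suppose first that $1\in\Pi$. We give four parameters at distance $\log L$ from $\Delta_1$. In each, three violations vanish and the fourth is at most $\log L$. By Lemma~\ref{lem:sep} the exponent in \eqref{eq:main} must be $1$, so \eqref{eq:main} is then an equality.

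For $\epct$, take $\theta=\Delta_1+\log L$.

For $\ecoll$, take $\theta(P)=\Delta_1(P)$ if $P$ has the marginals of a constant-effect population, and $\theta(P)=\Delta_1(P)+\log L$ otherwise. Properties (b)--(d) hold. Since $\Delta_1\le\theta\le\Delta_1+\log L$, we have $\ecoll\le\log L$.

For $\eid$, let $\theta(P)$ be the root of the continuous, strictly decreasing function
\[
\psi_P(c)=(L-1)E\bigl[(Y(1)-e^cY(0))_+\bigr]+E\bigl[Y(1)-e^cY(0)\bigr].
\]
Linearity of $\psi_P$ in $P$ gives (a), and (b) and (d) are immediate. We have $\psi_P(\Delta_1)\ge0\ge\psi_P(\Delta_1+\log L)$, with equality on the right when $Y(1)Y(0)=0$ almost surely. So $\Delta_1\le\theta\le\Delta_1+\log L$, the upper bound is attained, and $\eid\le\log L$.

For $\escale$, let $u(y)=y+(L-1)(y-1)_+$, and let $\theta(P)$ be the unique $c$ with $E[u(Y(1))]=E[u(e^cY(0))]$. Linearity in $P$ again gives (a), and (c) and (d) are immediate. The functions $\phi_d(a)=E[u(aY(d))]/E[aY(d)]$ are weakly increasing, with values in $[1,L]$. Writing $c_a=\theta(P^a)$, we have
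\[
c_a=\Delta_1(P)+\log\phi_1(a)-\log\phi_0(ae^{c_a}).
\]
The defining equation shows that $ae^{c_a}$ increases with $a$. So $c_a-\Delta_1(P)$ is the difference of two weakly increasing functions of $a$ with values in $[0,\log L]$. Hence $|\theta-\Delta_1|\le\log L$ and $\escale\le\log L$. If $Y(0)=1$, and $Y(1)$ equals $n$ with probability $n^{-2}$ and zero otherwise, then $\theta-\Delta_1\to\log L$ as $n\to\infty$.

On $\cP_r$ with $r<1$, apply these four parameters to $(Y(1)^r,Y(0)^r)$ and divide by $r$. \qed

\subsection{Proof of Proposition~\ref{prop:ord}}

\paragraph{Part (i).}
All populations in this part are positive. We first show that $h$ is monotone. For real $s$ and $t$, let $m=(s+t)/2$ and $a=e^{(s-t)/2}$. Then
\begin{equation}\label{eq:mid}
\tfrac12\delta_{(e^s,1)}+\tfrac12\delta_{(ae^t,a)}\ \sim\ \tfrac12\delta_{(e^m,1)}+\tfrac12\delta_{(ae^m,a)} .
\end{equation}
By (a)--(c), $h(m)$ lies between $h(s)$ and $h(t)$. So for every $v$, the measurable sets $\{h>v\}$ and $\{h\le v\}$ are closed under midpoints.

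Suppose both are nonempty, and let $T$ be one that has positive measure. By Steinhaus's theorem, $T+T$ contains an interval, so $T$ contains an open interval $T_0$. For $x\in T$ and dyadic $\lambda\in[0,1)$, it also contains $\lambda x+(1-\lambda)T_0$. These intervals cover the open segment between $x$ and any point of $T_0$, so $T$ is an interval. It is unbounded, since otherwise its center would be the midpoint of two points outside it. Thus each set $\{h>v\}$ is empty, a half-line, or $\R$. Nested half-lines point in the same direction, so $h$ is monotone. Take it to be increasing.

Call a set $V=[v,\infty)$ or $V=(v,\infty)$ a \emph{cut} if $h^{-1}(V)$ is neither empty nor $\R$. Cuts exist because $h$ is non-constant. For a cut $V$, let $c_V=\inf h^{-1}(V)$, let $U_V=\{P:\theta(P)\in V\}$, and let $L_V$ be the complement of $U_V$. By (a)--(c), both sets are closed under assembly. A population whose individual log effects all exceed $c_V$ lies in $U_V$, and one whose log effects are all below $c_V$ lies in $L_V$.

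By Lemma~\ref{lem:dominance}, there are therefore exponents $q$ and $q'$ with $\Delta_q\le c_V$ on $L_V$ and $\Delta_{q'}\ge c_V$ on $U_V$. By Lemma~\ref{lem:sep} they coincide; call their value $p_V$. If $V'\subset V$ are cuts, then every population lies in $U_V$ or in $L_{V'}$, so Lemma~\ref{lem:sep} gives $p_V=p_{V'}$. Any two cuts are nested, so there is a common value $p$.

Suppose $t<\Delta_p(P)$, and let $V=[h(t),\infty)$. If $h^{-1}(V)=\R$, then $\theta(P)\ge h(t)$ by collapsibility. Otherwise $V$ is a cut with $c_V\le t<\Delta_p(P)$, so $P\notin L_V$, and again $\theta(P)\ge h(t)$. The same argument with $V=(h(t),\infty)$ gives $\theta(P)\le h(t)$ for $t>\Delta_p(P)$. This proves \eqref{eq:ord}. Uniqueness follows from Lemma~\ref{lem:sep}, since $h$ is non-constant.

\paragraph{Part (ii).}
Here $h$ is strictly increasing, so part (i) applies. We first show that
\begin{equation}\label{eq:range}
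\inf h\le\theta(P)\le\sup h\qquad\text{for all }P\in\Pf .
\end{equation}
Suppose $Q$ has zero probabilities $z=(z_1,z_0)$, and $P$ has zero probabilities $sz$ for some $s>1$. The positive values taken by the outcomes under $P$ and $Q$ generate a multiplicative group isomorphic to $\mathbb Z^k$ for some $k\ge0$. Let $F_N$ be the subset corresponding to $\{-N,\dots,N\}^k$, and choose $n$ so that $F_n$ contains all these values. Take $N$ large enough that $\gamma=|F_{N+2n}|/(s|F_N|)\le1$. Compare the measures
\[
\sum_{a\in F_{N+2n}}Q^a\qquad\text{and}\qquad\gamma\sum_{a\in F_N}P^a .
\]
Their marginals for $Y(d)$ put equal mass at zero. Away from zero, the second marginal is supported on $F_{N+n}$ and has atoms of size at most $1-sz_d$. The first has an atom of size $1-z_d$ at every point of $F_{N+n}$. So for $d=0,1$, the difference of the marginals is a nonnegative measure on $(0,\infty)$ of mass $|F_{N+2n}|(1-1/s)$. These differences are the marginals of a multiple of a positive population $A$. By (a)--(c),
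\begin{equation}\label{eq:ray}
\theta(Q)\le\max\{\theta(P),\theta(A)\}\le\max\{\theta(P),\sup h\}.
\end{equation}

Now suppose $\theta(Q)>\sup h$. For each $s>1$ with $sz\in[0,1)^2$, let $\Theta_s$ be the set of values of $\theta$ on populations with zero probabilities $sz$. By \eqref{eq:ray}, all these values exceed $\sup h$. Applying \eqref{eq:ray} again gives $\sup\Theta_s\le\inf\Theta_{s'}$ whenever $s<s'$. By strict monotonicity, each $\Theta_s$ has at least two elements. The intervals $(\inf\Theta_s,\sup\Theta_s)$ are then uncountably many disjoint nonempty open intervals, which is impossible. This proves the upper bound in \eqref{eq:range}. The lower bound follows by symmetry, which preserves strict monotonicity because $\theta$ is scale-invariant.

Next, let $P\in\Pf$ and $t\in\R$. We claim that $\theta(P)\ge h(t)$ in each of two cases:
\[
\text{(A)}\quad p\ne0\text{ and }t<\Delta_p(P);
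\qquad\qquad
\text{(B)}\quad p=0\text{ and }z_1\ne z_0 .
\]
Suppose not. Let $Q$ be the law of $(2Y(1),Y(0))$, and put $v=\min\{\theta(Q),h(t)\}$. Then $v>\theta(P)\ge\inf h$, so there is a real $t'$ with $h(t')<v$. Let $\mu_d$ and $\nu_d$ be the restrictions to $(0,\infty)$ of the laws of $Y(d)$ under $P$ and $Q^a$. For $b_1,b_0>0$, let $A$ and $B$ be positive populations whose marginals for $Y(d)$ are, respectively,
\[
\tfrac12\bigl(\nu_d+(1+z_d)\delta_{b_d}\bigr)
\qquad\text{and}\qquad
\tfrac12\bigl(\mu_d+(1+z_d)\delta_{b_d}\bigr).
\]
By construction,
\begin{equation}\label{eq:exchange}
\tfrac13P+\tfrac23A\ \sim\ \tfrac13Q^a+\tfrac23B .
\end{equation}
We can choose $a$, $b_1$ and $b_0$ so that $\Delta_p(A)<t'$ and $\Delta_p(B)>t$, as follows.
\begin{itemize}
\item If $p>0$, first fix the ratio $b_1/b_0$ so that $\log\frac{b_1}{b_0}+\frac1p\log\frac{1+z_1}{1+z_0}<t'$, reading $1/p$ as zero when $p$ is infinite. As $b_1,b_0\to0$ with this ratio, $\Delta_p(B)\to\Delta_p(P)>t$; fix them so that $\Delta_p(B)>t$. As $a\to0$, $\Delta_p(A)$ tends to the expression just made smaller than $t'$.
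\item If $p<0$, do the same with $b_1,b_0\to\infty$ and then $a\to\infty$.
\item If $p=0$ and $z_1\ne z_0$, take $b_0=1$ and $b_1$ large enough that $\Delta_0(B)>t$. Then $\Delta_0(A)$ is affine in $\log a$ with nonzero slope $(z_0-z_1)/2$, so it can be made smaller than $t'$.
\end{itemize}
By part (i), $\theta(A)\le h(t')<v$ and $\theta(B)\ge h(t)\ge v$. So $\theta$ is below $v$ on the left side of \eqref{eq:exchange}, and at least $v$ on the right side. This contradicts (c), and proves the claim.

In case (B), $t$ is arbitrary, so the claim and \eqref{eq:range} give $\theta(P)\ge\sup h\ge\theta(Q)>\theta(P)$. Hence $p\neq0$. Case (A) gives the lower bound in \eqref{eq:ord}, and the upper bound follows by symmetry. \qed

\end{document}
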